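\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{klemma}{Key-Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ml}{\langle\ell\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}

\title{On the homology of $[A,A]$ and on the unstable\\
Loday--Quillen--Tsygan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, in all degrees, the homology of the Lie algebras $[A_n,A_n]$ and
$\fsl_N(A_n)$, where $A_n$ is the free associative algebra on $n$ generators.
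The $k$-th homology of $[A_n,A_n]$ is the space of polynomial functions of $n$
supermatrices of size $(k|k)$ which are multiplied by the Berezinian under
conjugation. We find its character and its exact order of growth. Passing to
free resolutions, we obtain a form of the Loday--Quillen--Tsygan theorem valid
for every algebra and every finite $N$. It implies that, for a unital algebra
with $n$ generators (the unit included), the homology of $\gl_N(A)$ is stable
up to degree $2N-n$. The classical range is about half of this.
\end{abstract}

\section*{Introduction}

An associative algebra $A$ over $\C$, with or without unit, gives rise to the
Lie algebras $\gl_N(A)$, the first of which is $A$ itself with the commutator
bracket. Put $A_\natural=A/[A,A]$ and let $\fsl_N(A)$ be the kernel of
$\tr\colon\gl_N(A)\to A_\natural$, so that $\fsl_1(A)=[A,A]$. Denote by
$\cH_j(N,A)$ the $GL_N$-coinvariants, or equivalently the invariants, in
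$H_j(\gl_N(A))$. If $A$ has a unit, this is the whole of $H_j(\gl_N(A))$, and
by the theorem of Loday, Quillen and Tsygan \cite{LQ,Ts} its limit as
$N\to\infty$ is the free graded commutative algebra
$\Lambda(HC_{\bullet-1}(A))$ on the shifted cyclic homology. The limit is
attained in degrees $j<N$. The subject of this paper is what happens in the
remaining degrees.

Feigin and Shoikhet \cite{FS} studied the extreme case, in which $N=1$ and
$A=A_n$ is free. They discovered that, once the exponentially large space of
cyclic words is set aside, one is left with small geometric objects: the
quotient $[A_n,A_n]/[A_n,[A_n,A_n]]$ is the space of closed forms of positive
even degree on $\C^n$. This quotient is the space of coinvariants of the cyclic
words acting on $H_1([A_n,A_n])$. Our first result describes the whole of this
first homology, and all the higher homology too.

Let $\Phi_{k,N}$ be the space of polynomial functions $f$ of $n$ supermatrices
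of size $(k|k)$ such that
\begin{equation}\label{semi}
f(g^{-1}X_1g,\dots,g^{-1}X_ng)=\Ber(g)^N f(X_1,\dots,X_n),\qquad g\in GL(k|k).
\end{equation}
We put $\Phi_{0,N}=\C$, and write $[m]$ for the shift raising homological
degrees by $m$.

\begin{theorem}
For all $k\ge0$ and $N\ge1$ there are natural isomorphisms
\[
H_k([A_n,A_n])\simeq\Phi_{k,1},\qquad
H_\bullet(\fsl_N(A_n))\simeq H_\bullet(\fsl_N(\C))\otimes
\bigoplus_{k\ge0}\Phi_{k,N}[kN].
\]
\end{theorem}

The isomorphisms come from an explicit cocycle, a mixed determinant. The
character of $\Phi_{k,N}$ is a sum of Kronecker products of Schur functions
(Theorem 2.2). For $k\ge1$ the space is nonzero exactly when $N\le(n-1)k$, and
then its component of degree $\ell$ has dimension of order
$\ell^{2(n-1)k^2+1}$ (Lemma 4.2). So the polynomial growth observed in
\cite{FS} for the lower central series holds for the homology as well.

The construction is natural for all homomorphisms of free algebras. It can
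therefore be applied to a free resolution $R$ of an arbitrary algebra $A$, in
the spirit of the derived functors considered in \cite{FS}. The result
(Theorem 4.1) is that $\cH_\bullet(N,A)$ is computed by a filtered complex with
consecutive quotients
\[
C_\bullet\bigl(R_\natural,\Phi_{k,N}(R)\bigr)[kN],\qquad k=0,1,2,\dots,
\]
where $R_\natural$ is regarded as an abelian Lie algebra. The quotient with
$k=0$ is the answer of Loday, Quillen and Tsygan. The $k$-th correction to it
is built from cyclic words and from $(k|k)$-dimensional representations. As an
application we double the stable range for finitely generated algebras.

\begin{theorem}
Suppose that $A$ is generated by $n\ge1$ elements as a non-unital algebra. Then
the stabilization map
\[
\cH_j(N,A)\to\cH_j(\infty,A)=\Lambda(HC_{\bullet-1}(A))_j
\]
is bijective for $j\le 2N-n$ and surjective for $j=2N-n+1$. For every
$n\le N+1$ there is such an algebra for which it is not surjective when
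$j=2N-n+2$.
\end{theorem}

For the Lie algebra $A_n$ itself we get the filtration above and the
asymptotics of all the Betti numbers. We do not obtain a closed formula for
$H_\bullet(A_n)$.

The following earlier work is closest to ours. For $n=1$ the homology of
$\fsl_N(A_n)$ follows from the theorem of Garland and Lepowsky \cite{GL}. Our
main tool is Lascoux's computation of the syzygies of determinantal varieties
\cite{La}. For matrices of rank at most one, it amounts to the rational
homology of chessboard complexes \cite{FH}. The picture of a chessboard complex
as a complex of oriented paths and cycles is used by Vre\'cica and
\v Zivaljevi\'c \cite{VZ}. Akin and Weyman \cite{AW} related Lascoux's
resolution to Lie superalgebras. Semi-invariants of super vectors and covectors
were studied by Sergeev \cite{S2}, and the determinant class in the cohomology
of $\fsl(m|m)$ is well known, see \cite{BKN}.

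On the level of Euler characteristics, our filtration has the shape of Murthy's
giant graviton expansion of unitary matrix integrals \cite{M}, whose relation
to supergroup invariants is discussed in \cite{B}. Budzik and Gaiotto \cite{BG}
recently proposed a categorification of that expansion and supported it by a
comparison of characters. In their proposal the finite $N$ cohomology is the
limit, as $k\to\infty$, of a relative cohomology of $\gl(k|k)$ over the Koszul
dual algebra with coefficients in $\Ber^N$. This is the nearest precursor of
Theorem 4.1. Our statement is a different one: each fixed $k$ gives exactly one
quotient of a filtration and, for a free algebra, exactly one homology group.

The paper is arranged as follows.

Section 1 constructs a map $\chi$ from homology to semi-invariants.

Section 2 exhibits a hidden action of $S_\ell\times S_\ell$ on the chain
complex and reduces the main theorem to a Key-Lemma. This is proved in
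Section 3 by means of the representation theory of $\gl(k|k)$.

Section 4 treats arbitrary algebras, proves the stability theorem, and ends
with examples.

\section{The map $\chi\colon H_{kN}(\fsl_N(T))\to\Phi_{k,N}$}

\subsection{Supermatrices}
Let $V$ have basis $x_1,\dots,x_n$, and put $T=\bigoplus_{\ell\ge1}V^{\otimes
\ell}$, so that $A_n=\C\oplus T$. Let $E=E_0\oplus E_1=\C^{k|k}$. By a
supermatrix we mean a block matrix
\[
X=\begin{pmatrix}X^{00}&X^{01}\\X^{10}&X^{11}\end{pmatrix}
\]
over a supercommutative algebra, with even entries in the diagonal blocks and
odd entries in the other two. Let $\cO_k$ be the free supercommutative algebra
on the entries of $n$ supermatrices $X_1,\dots,X_n$ of size $(k|k)$. Condition
\eqref{semi} on $f\in\cO_k$ is equivalent to
\begin{equation}\label{inf}
\delta_Zf+N\str(Z)f=0\qquad\text{for all supermatrices }Z,
\end{equation}
where $\delta_Z$ is the derivation $X_i\mapsto[Z,X_i]$.

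The substitution $x_i\mapsto X_i$ turns $c\in\gl_N(T)$ into a supermatrix
$X(c)$ acting on $\C^N\otimes E$. It also defines an algebra homomorphism
$S(T_\natural)\to\cO_k$, $f\mapsto\bar f$, which sends a cyclic word to its
supertrace. The functions $\bar f$ are invariant under conjugation, so
$\Phi_{k,N}$ is an $S(T_\natural)$-module.

We shall often use supermatrices of rank one, $X=uw$. Here $u=(u^0,u^1)$ is a
column and $w=(w^0,w^1)$ is a row; the entries of $u^0,w^0$ are independent
even variables and those of $u^1,w^1$ are independent odd variables. The scalar
$wu$ is even and equals $\str X$. The substitution $X_i=u_iw_i$ identifies
multilinear functions of $X_1,\dots,X_\ell$ with multilinear functions of
$u_1,\dots,u_\ell,w_1,\dots,w_\ell$.

\subsection{A Lemma}
For supermatrices $Y_1,\dots,Y_m$ of size $(m|m)$ put
\[
\omega(Y_1,\dots,Y_m)=\sum_{\sigma,\tau\in S_m}\sgn(\sigma)\sgn(\tau)\,
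(Y_1^{10})_{\sigma(1)\tau(1)}\cdots(Y_m^{10})_{\sigma(m)\tau(m)}.
\]
The factors are odd, so $\omega$ is alternating. For $Y_r=u_rw_r$ we have
\begin{equation}\label{rankone}
\omega(Y_1,\dots,Y_m)=\Det(u_1^1,\dots,u_m^1)\,\det(w_1^0,\dots,w_m^0),
\end{equation}
where $\Det(u^1_1,\dots,u^1_m)=\sum_\sigma\sgn(\sigma)(u^1_1)_{\sigma(1)}
\cdots(u^1_m)_{\sigma(m)}$. Note that $\Det$ is \emph{symmetric} in its
arguments.

\begin{lemma}
For supermatrices $Y_0,\dots,Y_m$ of size $(m|m)$,
\[
\sum_{r<t}(-1)^{r+t-1}\omega([Y_r,Y_t],\dots,\widehat{Y_r},\dots,
\widehat{Y_t},\dots)
+\sum_r(-1)^r\str(Y_r)\,\omega(\dots,\widehat{Y_r},\dots)=0.
\]
\end{lemma}

\begin{proof}
We may take $Y_r=u_rw_r$. Then $Y_rY_t=(w_ru_t)\,u_rw_t$, and by
\eqref{rankone} the left-hand side is
\[
\sum_{r,t=0}^m(-1)^r\,(w_r^0u_t^0+w_r^1u_t^1)\,
\Det(\dots,\widehat{u^1_t},\dots)\det(\dots,\widehat{w^0_r},\dots).
\]
The sum $\sum_r(-1)^rw^0_r\det(\dots,\widehat{w^0_r},\dots)$ is alternating in
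$m+1$ vectors of an $m$-dimensional space, so it vanishes. The $b$-th
coordinate of $\sum_tu^1_t\Det(\dots,\widehat{u^1_t},\dots)$ is the
polarization of the product $\xi_b\,\xi_1\cdots\xi_m$ of odd variables, so it
vanishes too.
\end{proof}

\subsection{Definition of $\chi$}
Let $\widetilde K=\Lambda^\bullet\gl_N(T)\otimes S(T_\natural)$, graded by the
exterior degree, with the differential
\begin{align*}
\partial(c_0\wedge\dots\wedge c_q\otimes f)={}&
\sum_{r<t}(-1)^{r+t-1}[c_r,c_t]\wedge\dots\widehat{c_r}\dots\widehat{c_t}
\dots\otimes f\\
&+\sum_r(-1)^r\,c_0\wedge\dots\widehat{c_r}\dots\otimes\tr(c_r)f .
\end{align*}
Put $K=\widetilde K^{GL_N}$. Up to sign, $\widetilde K$ is the chain complex of
$\gl_N(T)$ with coefficients in the module induced from the trivial
$\fsl_N(T)$-module. By Shapiro's lemma,
\[
H_\bullet(K)=H_\bullet(\fsl_N(T))^{GL_N}.
\]
For $m=kN$ define $\chi\colon\widetilde K_m\to\cO_k$ by
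\[
\chi(c_1\wedge\dots\wedge c_m\otimes f)=\omega(X(c_1),\dots,X(c_m))\,\bar f .
\]
For $k=0$ this is the augmentation. The map $\chi$ is $GL_N$-invariant, because
conjugation by $GL_N$ multiplies $\omega$ by two mutually inverse determinants.

\begin{lemma}
The map $\chi$ induces a homomorphism of $S(T_\natural)$-modules
$H_{kN}(K)\to\Phi_{k,N}$.
\end{lemma}

\begin{proof}
Lemma 1.2 with $Y_r=X(c_r)$ says that $\chi\partial=0$. Now take
$Y_0=1\otimes Z$ and $Y_r=X(c_r)$ for $r\ge1$, and multiply the identity of
Lemma 1.2 by $\bar f$. Put $z=c_1\wedge\dots\wedge c_m\otimes f$. The terms
with $r=0$ add up to $\delta_Z\chi(z)+N\str(Z)\chi(z)$. The other terms add up
to $-\omega(Y_0,X(\partial z))$, where the factor in $S(T_\natural)$ is again
evaluated by supertraces. This identity is linear in $z$, so $\chi(z)$
satisfies \eqref{inf} for every cycle $z$.
\end{proof}

All these definitions extend by the sign rule to a graded space $V$. As $\chi$
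is defined by evaluation in the universal representation, it commutes with
homomorphisms of free algebras, also after extension of scalars to a
supercommutative algebra. Hence it commutes with derivations of $T$.

\section{The homology of $\fsl_N(T)$}

The spaces $K$, $H_\bullet(K)$ and $\Phi_{k,N}$ are sums of Schur functors of
$V$. Such a functor $M$ is determined by its multilinear parts $M\ml$, of
degree one in each of $x_1,\dots,x_\ell$, through
$M(V)=\bigoplus_\ell(M\ml\otimes V^{\otimes\ell})_{S_\ell}$. This holds for
graded $V$ as well. So it is enough to study the multilinear parts.

We write $\pi_\lambda$ for the irreducible representation of the symmetric
group attached to a partition $\lambda$, $S_\lambda$ for the Schur functor, and
$\lambda'$ for the transposed partition. Let $\Pi_{k,N}$ be the set of pairs of
partitions
\begin{equation}\label{pairs}
\begin{aligned}
\lambda&=(k+N+\alpha_1,\dots,k+N+\alpha_k,\ \beta_1,\beta_2,\dots),\\
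\mu&=(k+\alpha_1,\dots,k+\alpha_k,\ \underbrace{k,\dots,k}_{N},\
\beta_1,\beta_2,\dots),
\end{aligned}
\end{equation}
where $\alpha$ is a partition with at most $k$ rows and $\beta$ is a partition
with at most $k$ columns. Both $\lambda$ and $\mu$ have size
$k(k+N)+|\alpha|+|\beta|$. Let $\Pi^\ell_{k,N}$ be the set of pairs of size
$\ell$.

\subsection{The action of $S_\ell\times S_\ell$}

\subsubsection{}
Put $U=W=\C^\ell$, $F=\C^N$, and
\[
\cP=S(U\otimes W)\otimes S(U\otimes F)\otimes\Lambda(W\otimes F^*).
\]
The three factors have even generators $e_{ij}$, even generators $p_{ja}$, and
odd generators $\theta_{ia}$. The index $j$ refers to $U$, the index $i$ to
$W$, and $1\le a\le N$. Let $\cP\ml$ be the subspace of weight $(1,\dots,1)$
for both $GL(U)$ and $GL(W)$.

\begin{lemma}
The assignments
\[
E_{ab}\otimes x_{i_1}\cdots x_{i_r}\mapsto
p_{i_1a}\,e_{i_1i_2}\cdots e_{i_{r-1}i_r}\,\theta_{i_rb},\qquad
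(x_{i_1}\cdots x_{i_r})_\natural\mapsto e_{i_1i_2}\cdots e_{i_ri_1},
\]
extended multiplicatively, give a $GL_N$-isomorphism
$\widetilde K\ml\simeq\cP\ml$. It takes $\partial$ to
\[
\sum_{i,j,a}e_{ij}\,\frac{\partial}{\partial p_{ja}}\,
\frac{\partial}{\partial\theta_{ia}} .
\]
\end{lemma}

\begin{proof}
Given a monomial in $\cP\ml$, draw an arrow $i\to j$ for each factor $e_{ij}$.
Every vertex has at most one incoming and at most one outgoing arrow. So the
graph is a disjoint union of paths and cycles, and each path has a $p$ at its
beginning and a $\theta$ at its end. This gives a bijection of bases, up to
sign.

Apply the displayed operator to the image of $c_0\wedge\dots\wedge c_q\otimes
f$. It joins the end of the path $c_r$ to the beginning of the path $c_t$, and
the odd derivative gives the sign $(-1)^r$. For $t=r$ we get $\tr(c_r)$. For
$t\ne r$ we get $c_rc_t$, and moving it to the front gives the further sign
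$(-1)^{t-1}$ if $t>r$ and $(-1)^t$ if $t<r$. These are the terms of $\partial$.
\end{proof}

Thus $S_\ell\times S_\ell$ acts on the complex $K\ml$, the first factor
permuting the indices $j$ and the second the indices $i$. Permutations of the
letters form the diagonal subgroup.

\subsubsection{}
Let $\mathcal D$ be the quotient of $S(U\otimes W)$ by the ideal of minors of
size $N+1$. Lascoux's theorem \cite{La}, \cite[Proposition 6.1.3]{W} states
that
\begin{equation}\label{lascoux}
\operatorname{Tor}_s^{S(U\otimes W)}(\mathcal D,\C)=
\bigoplus_{k\ge0}\ \bigoplus_{(\lambda,\mu)\in\Pi_{k,N}^{s+kN}}
S_\mu U\otimes S_{\lambda'}W .
\end{equation}

\begin{lemma}
We have $H_q(K\ml)=0$ unless $N$ divides $q$, and
\[
H_{kN}(K\ml)\simeq\bigoplus_{(\lambda,\mu)\in\Pi^\ell_{k,N}}
\pi_\mu\boxtimes\pi_\lambda .
\]
\end{lemma}

\begin{proof}
The complex $\cP^{GL_N}$ is a sum of Schur functors in $U$ and $W$. Reverse the
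parity of $W$. This transposes the diagrams attached to $W$, and makes the
$e_{ij}$ odd and the $\theta_{ia}$ even. By the fundamental theorems of
invariant theory for $GL_N$, the complex becomes
$\Lambda(U\otimes W)\otimes\mathcal D$, with $q$ equal to the degree in
$\mathcal D$.

For the standard Hermitian form, the differential is adjoint to the Koszul
differential $\sum p_{ja}\theta_{ia}\,\partial/\partial e_{ij}$. So the two
differentials have isomorphic homology, given by \eqref{lascoux}. A summand of
$\operatorname{Tor}_s$ of total degree $s+kN$ has $q=kN$. It remains to
transpose $\lambda'$ back and to take the weight $(1,\dots,1)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
Let $T$ be the free non-unital algebra on a (possibly graded) space $V$. Then
$H_q(\fsl_N(T))^{GL_N}=0$ unless $N$ divides $q$, and
\[
\chi\colon H_{kN}(\fsl_N(T))^{GL_N}\longrightarrow\Phi_{k,N}
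\]
is an isomorphism of $S(T_\natural)$-modules for each $k\ge0$. The component of
degree $\ell$ is
\[
\Phi_{k,N}^\ell\simeq\bigoplus_{(\lambda,\mu)\in\Pi^\ell_{k,N}}
(\pi_\lambda\otimes\pi_\mu\otimes V^{\otimes\ell})_{S_\ell}.
\]
\end{theorem}

The first theorem of the Introduction follows. Indeed $[A_n,A_n]=\fsl_1(T)$,
and for general $N$ one applies the Hochschild--Serre theorem to
$\fsl_N(A_n)=\fsl_N(\C)\ltimes\fsl_N(T)$.

The case $k=0$ is immediate from Lemma 2.1.2. For $k\ge1$, by the same lemma
and a comparison of dimensions, the Theorem is a consequence of the following
statement.

\begin{klemma}
The space $\Phi_{k,N}\ml$ has the same dimension as $H_{kN}(K\ml)$, and $\chi$
maps the latter onto the former.
\end{klemma}

\section{A proof of the Key-Lemma}

Fix $k\ge1$ and put $m=kN$.

\subsection{The tensor representations of $\gl(k|k)$}
By Section 1.1, a multilinear function of $X_1,\dots,X_\ell$ can be written
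uniquely as
\[
\langle w_1\otimes\dots\otimes w_\ell,\ \phi(u_1\otimes\dots\otimes u_\ell)
\rangle,\qquad\phi\in\operatorname{End}(E^{\otimes\ell}).
\]
Permutations of the $u_j$ and of the $w_i$ act on $\phi$ by right and left
multiplication, where $S_\ell$ acts on $E^{\otimes\ell}$ with the usual signs.
Condition \eqref{semi} says that $\phi$ is a $\gl(k|k)$-homomorphism, of either
parity, from $E^{\otimes\ell}\otimes\Ber^N$ to $E^{\otimes\ell}$.

We use the theorem of Sergeev and of Berele and Regev \cite{S1,BR}:
\[
E^{\otimes\ell}=\bigoplus_{|\lambda|=\ell,\ \lambda_{k+1}\le k}
\pi_\lambda\otimes S_\lambda E,
\]
and $S_\lambda E$ is irreducible with highest weight
$(\lambda_1,\dots,\lambda_k\,|\,(\lambda'_1-k)_+,\dots,(\lambda'_k-k)_+)$. Here
$x_+=\max(x,0)$.

The weight of $\Ber$ is $(1,\dots,1\,|-1,\dots,-1)$. So
$S_\mu E\otimes\Ber^N\simeq S_\lambda E$, up to parity, exactly when
\[
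\lambda_i=\mu_i+N,\qquad(\lambda'_i-k)_+=(\mu'_i-k)_+-N\qquad(1\le i\le k).
\]
These equations force $\mu'_k\ge k+N$. Their solutions are precisely the pairs
\eqref{pairs}. By Schur's lemma,
\begin{equation}\label{target}
\Phi_{k,N}\ml=\bigoplus_{(\lambda,\mu)\in\Pi^\ell_{k,N}}
\pi_\mu\boxtimes\pi_\lambda .
\end{equation}
Together with Lemma 2.1.2, this proves the first assertion of the Key-Lemma.

Next we compute $\chi$ on $\cP\ml$. Let $f_a$ and $f^a$ be dual bases of $F$
and $F^*$. By \eqref{rankone}, $\chi$ takes the monomial
$\bigl(\prod e_{ij}\bigr)\,p_{j_1a_1}\cdots p_{j_ma_m}\,
\theta_{i_1b_1}\cdots\theta_{i_mb_m}$ to
\begin{equation}\label{chi}
\Bigl(\prod w_iu_j\Bigr)\,
\Det(f_{a_1}\otimes u^1_{j_1},\dots,f_{a_m}\otimes u^1_{j_m})\,
\det(f^{b_1}\otimes w^0_{i_1},\dots,f^{b_m}\otimes w^0_{i_m}).
\end{equation}
Since $\Det$ is symmetric, it does not matter which $p$ and which $\theta$
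belong to the same path. Hence \emph{$\chi$ commutes with
$S_\ell\times S_\ell$}.

\subsection{The lowest degree}
The smallest pair in $\Pi_{k,N}$ consists of the rectangles
$\lambda^0=((k+N)^k)$ and $\mu^0=(k^{k+N})$, of size $\ell_0=m+k^2$.

\begin{lemma}
There is a cycle $z_0\in K_m\langle\ell_0\rangle$ with $\chi(z_0)\ne0$.
\end{lemma}

\begin{proof}
By the Cauchy formulas, $K_q\langle\ell_0\rangle$ is the multilinear part of
\[
\bigoplus_{\kappa,\nu}(S_\kappa U\otimes S_\nu U)\otimes
(S_\kappa W\otimes S_{\nu'}W),
\]
where $|\kappa|=\ell_0-q$, $|\nu|=q$, and $\nu$ has at most $N$ rows. Suppose
that $\pi_{\mu^0}\boxtimes\pi_{\lambda^0}$ occurs in it. Then
$\kappa\subset\lambda^0\cap\mu^0=(k^k)$. Also $\nu\subset\mu^0$, so
$\nu\subset(k^N)$. This forces $q=m$. Hence the isotypic component of this type
consists of cycles. By the equivariance and the $GL_N$-invariance of $\chi$, it
now suffices to find $z\in\widetilde K_m\langle\ell_0\rangle$ with
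\[
P_{\lambda^0}\,\chi(z)\,P_{\mu^0}\ne0,
\]
where $P_\lambda$ denotes the central idempotent of $\pi_\lambda$.

Divide $1,\dots,m$ into $N$ consecutive blocks of size $k$, and let $a(i)$ be
the number of the block containing $i$. Put
\[
z=\prod_{i\le m}p_{i\,a(i)}\theta_{i\,a(i)}\ \prod_{m<i\le\ell_0}e_{ii}.
\]
For $\epsilon=0,1$ let $v_\epsilon\in E_\epsilon^{\otimes k}$ be the
alternating sum of the products of the $k$ basis vectors of $E_\epsilon$ taken
in all orders. By \eqref{chi},
$\chi(z)=\pm\psi^{\otimes N}\otimes\mathrm{id}_E^{\otimes k^2}$, where
$\psi\in\operatorname{End}(E^{\otimes k})$ has rank one and takes $v_1$ to a
nonzero multiple of $v_0$. So $\chi(z)$ takes $v_1^{\otimes(N+k)}$ to a nonzero
multiple of $v=v_0^{\otimes N}\otimes v_1^{\otimes k}$.

By ordinary Schur--Weyl duality, the $SL(E_0)$-invariant $v_0^{\otimes r}$
generates the $S_{kr}$-module $\pi_{(r^k)}$. Because of the signs,
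$v_1^{\otimes r}$ generates $\pi_{(k^r)}$. In particular $P_{\mu^0}$ fixes
$v_1^{\otimes(N+k)}$. Different cosets of $S_m\times S_{k^2}$ put the even
factors of $v$ in different positions, so $v$ generates the module induced from
$\pi_{(N^k)}\boxtimes\pi_{(k^k)}$. This module contains $\pi_{\lambda^0}$,
since $\lambda^0=(N^k)+(k^k)$. Therefore $P_{\lambda^0}v\ne0$.
\end{proof}

\subsection{}
Let $\ell\ge\ell_0$ and $\phi_0=\chi(z_0)$. The element
$z_0\prod_{\ell_0<i\le\ell}e_{ii}$ is a cycle, and its image is
$\phi=\phi_0\otimes\mathrm{id}_E^{\otimes(\ell-\ell_0)}$.

By Lemma 1.3 and \eqref{target}, $\phi_0$ is injective on some copy of
$S_{\mu^0}E\otimes\Ber^N$. So $\phi$ is injective on
$S_{\mu^0}E\otimes E^{\otimes(\ell-\ell_0)}\otimes\Ber^N$. By Pieri's rule this
module contains $S_\mu E\otimes\Ber^N$ for every
$(\lambda,\mu)\in\Pi^\ell_{k,N}$, because $\mu\supset\mu^0$. Thus $\phi$ has a
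nonzero component in every summand of \eqref{target}. These summands are
irreducible and pairwise non-isomorphic, so $\phi$ generates $\Phi_{k,N}\ml$
under $S_\ell\times S_\ell$. Since $\chi$ is equivariant, it is surjective.

This proves the Key-Lemma and Theorem 2.2.\qed

\section{The homology of $\gl_N(A)$ for arbitrary $A$}

\subsection{The theorem on the filtration}
Let $A$ be any algebra. Regard it as non-unital and choose a free resolution
$R\to A$, with generators in homological degrees $\ge0$ and differential $d$.
By the theorem of Feigin and Tsygan \cite{FT},
$H_\bullet(R_\natural)=HC_\bullet(A)$. The differential induces a derivation of
$\cO_k(R)$; this is the super analogue of the derived representation scheme of
\cite{BKR}. The semi-invariants $\Phi_{k,N}(R)$ form a dg module over
$S(R_\natural)$, that is, over the abelian dg Lie algebra $R_\natural$.

\begin{theorem}
For every $N\ge1$ there is a complex $\mathcal F^0$ with homology
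$\cH_\bullet(N,A)$, and a filtration
$\mathcal F^0\supset\mathcal F^1\supset\cdots$ by subcomplexes, such that
$\mathcal F^k$ vanishes in degrees below $kN$ and there are quasi-isomorphisms
\[
\mathcal F^k/\mathcal F^{k+1}\longrightarrow
C_\bullet\bigl(R_\natural,\Phi_{k,N}(R)\bigr)[kN].
\]
The map $\cH_\bullet(N,A)\to H_\bullet(\mathcal F^0/\mathcal F^1)=
\Lambda(HC_{\bullet-1}(A))$ is induced by the Lie algebra homomorphism
$-\tr\colon\gl_N(R)\to R_\natural$.
\end{theorem}

\begin{proof}
Put $\mathfrak g=\gl_N(R)$. The map $\mathfrak g\to\gl_N(A)$ is a
quasi-isomorphism, so $C_\bullet(\mathfrak g)^{GL_N}$ computes
$\cH_\bullet(N,A)$. Let $R_\natural\oplus\mathfrak g$ act on $S(R_\natural)$,
the pair $(y,c)$ acting as multiplication by $y+\tr c$. The kernel of this
action is the copy of $\mathfrak g$ embedded by $c\mapsto(-\tr c,c)$. By
Shapiro's lemma, this embedding gives a quasi-isomorphism
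\[
C_\bullet(\mathfrak g)^{GL_N}\longrightarrow
C_\bullet\bigl(R_\natural\oplus\mathfrak g,S(R_\natural)\bigr)^{GL_N}
=C_\bullet(R_\natural,K(R))=:\mathcal F^0 .
\]
Here $K(R)$ is the complex of Section 1.3 for the free algebra $R$, equipped
with the second differential $d$.

Let $\tau_mK\subset K(R)$ consist of the $\partial$-cycles of exterior degree
$m$ and of all elements of greater exterior degree. It is stable under
$\partial$, $d$ and $S(R_\natural)$. Put
$\mathcal F^k=C_\bullet(R_\natural,\tau_{kN}K)$. Extending $\chi$ by zero in
exterior degrees above $kN$, we get a map of dg $S(R_\natural)$-modules
\[
\tau_{kN}K/\tau_{(k+1)N}K\longrightarrow\Phi_{k,N}(R)[kN].
\]
By Theorem 2.2 it is a quasi-isomorphism with respect to $\partial$. Since both
gradings are non-negative, it is a quasi-isomorphism of total complexes. The
functor $C_\bullet(R_\natural,-)$ is exact and preserves quasi-isomorphisms,
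which gives the first assertion. For $k=0$ the map $\chi$ is the augmentation,
which gives the second.
\end{proof}

\subsection{The size of $\Phi_{k,N}$}

\begin{lemma}
Let $k\ge1$.
\begin{itemize}
\item[(i)] Let $R$ be free on $n\ge1$ generators of degree $0$ and any set of
generators of positive degree. Then $\Phi_{k,N}(R)$ vanishes in homological
degrees below $kN-(n-1)k^2$.
\item[(ii)] For the free algebra $T$ on $n$ generators, $\Phi_{k,N}\ne0$ if and
only if $N\le(n-1)k$. In this case $\dim\Phi_{k,N}^\ell$ lies between two
positive multiples of $\ell^{2(n-1)k^2+1}$ for large $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be the resultant of the characteristic polynomials of $X_1^{00}$ and
$X_1^{11}$. It is not a zero divisor in $\cO_k$. Let $J$ be the nilpotent ideal
generated by the odd entries of $X_1$. For
$g=\left(\begin{smallmatrix}1&\xi\\\eta&1\end{smallmatrix}\right)$, the matrix
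$g^{-1}X_1g$ is block diagonal exactly when
\[
\xi X_1^{11}-X_1^{00}\xi=X_1^{01}-\xi X_1^{10}\xi,\qquad
\eta X_1^{00}-X_1^{11}\eta=X_1^{10}-\eta X_1^{01}\eta .
\]
The linear operators on the left have determinant $\pm\rho$. So successive
approximation gives a solution with entries in $J[\rho^{-1}]$. For
$f\in\Phi_{k,N}$ we then have $f(X)=\Ber(g)^{-N}f(g^{-1}Xg)$. Thus $f$ is
determined by its restriction to the slice $X_1^{01}=X_1^{10}=0$. This
restriction belongs to the space $\Psi$ of polynomials on the slice that
satisfy \eqref{semi} for block diagonal matrices.

(i) Apply \eqref{semi} to the matrix acting by a scalar on $E_0$ and trivially
on $E_1$. It shows that each monomial of an element of $\Psi$ contains at least
$kN$ entries of lower left blocks. The lower left entries of $X_2,\dots,X_n$
are odd, and there are $(n-1)k^2$ of them. All other lower left entries have
positive homological degree. This proves (i), and the necessity of the
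condition in (ii).

(ii) Given $h\in\Psi$, put $\tilde h(X)=\Ber(g)^{-N}h(g^{-1}Xg)$. Where $\rho$
is invertible, two supermatrices that bring $X_1$ to block diagonal form differ
by a block diagonal factor. Hence $\tilde h$ satisfies \eqref{semi}. Since $J$
is nilpotent, Taylor's formula gives $\tilde h\in\rho^{-M}\cO_k$ with $M$
independent of $h$.

Let $\Delta$ be the Schur function $s_{(k^k)}$, with the power sums replaced by
the supertraces $\str X_1^j$. It is an invariant polynomial, and
$\Delta\equiv\pm\rho\pmod J$ by the factorization formula for hook Schur
functions \cite{BR}. Some power $\Delta^{M'}$ is therefore divisible by
$\rho^M$. The map $h\mapsto\Delta^{M'}\tilde h$ embeds $\Psi$ in $\Phi_{k,N}$
with a fixed shift of degree. So it suffices to prove (ii) for $\Psi$.

Suppose that $N\le(n-1)k$; then $n\ge2$. The $kN$-th exterior power of the span
of the lower left entries of $X_2,\dots,X_n$ is nonzero. Twisted by the
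character in \eqref{semi}, it is a representation of $PGL_k\times PGL_k$. Every
irreducible representation of $PGL_k$ occurs in the ring of functions of $n$
matrices of size $k$, because the generic orbit is closed and free. Hence
$\Psi\ne0$.

Finally, $\Psi$ is a finitely generated torsion-free module over the
$GL_k\times GL_k$-invariants of the diagonal blocks. This ring has Krull
dimension $2((n-1)k^2+1)$ and contains a nonzero element of degree one. This
gives the stated growth.
\end{proof}

\subsection{The stability theorem}
We now prove the second theorem of the Introduction. If $A$ has $n$ generators,
choose $R$ with $n$ generators in degree $0$. By Theorem 4.1 and Lemma 4.2(i),
the homology of $\mathcal F^1/\mathcal F^2$ vanishes in degrees below
$N+(N-n+1)$. The complex $\mathcal F^2$ vanishes in degrees below $2N$. So
$H_j(\mathcal F^1)=0$ for $j\le2N-n$. By the long exact sequence, the trace map
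\[
\cH_j(N,A)\to\Lambda(HC_{\bullet-1}(A))_j
\]
is bijective for $j\le2N-n$ and surjective for $j=2N-n+1$. The trace maps are
compatible with the inclusions $\gl_N\subset\gl_{N+1}$. They therefore identify
the right-hand side with $\cH_j(\infty,A)$, and the first assertion follows.

For the last assertion let $A=V$ be $n$-dimensional with zero product. Then
\[
\cH_j(N,A)=\Lambda^j(V\otimes\gl_N)^{GL_N}=
\bigoplus_\nu(\pi_\nu\otimes\pi_{\nu'}\otimes V^{\otimes j})_{S_j},
\]
where $\nu$ runs over the partitions of $j$ with at most $N$ rows. In the limit
all $\nu$ appear. Take $j=2N-n+2$ and $\nu=(N-n+2,1^N)$. Let $\mathrm{St}$ be
the standard representation of $S_j$, of dimension $j-1$. Then
$\pi_\nu\otimes\pi_{\nu'}=\Lambda^N\mathrm{St}\otimes\Lambda^{N-n+1}
\mathrm{St}$. Contraction maps this onto $\Lambda^{n-1}\mathrm{St}$, whose
diagram has $n$ rows. So the summand attached to $\nu$ is nonzero, and it is
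absent from $\cH_j(N,A)$. By dimension, the stabilization map is not
surjective.\qed

\subsection{Examples}

\begin{example}
Let $k=1$. The pairs \eqref{pairs} give $\pi_\lambda=\Lambda^b\mathrm{St}$ and
$\pi_\mu=\Lambda^{b+N}\mathrm{St}$, where now $\mathrm{St}$ refers to $S_\ell$.
As $\Lambda(\C\oplus\mathrm{St})=(\C^{1|1})^{\otimes\ell}$, we have
\begin{multline*}
1+(1+y)(1+z)\sum_{\ell\ge1}\sum_{b,c}t^\ell y^bz^c
\dim(\Lambda^b\mathrm{St}\otimes\Lambda^c\mathrm{St}\otimes
V^{\otimes\ell})_{S_\ell}\\
=\frac{(1+yt)^n(1+zt)^n}{(1-t)^n(1-yzt)^n}.
\end{multline*}
Put $y=z^{-1}$ and extract the coefficient of $z^N$ in the sum. The Hilbert
series of $\Phi_{1,N}$ comes out as
\[
\sum_{j=N+1}^n\binom nj\binom{2j-2}{j-1-N}\frac{t^j}{(1-t)^{2j}} .
\]
In degrees $2,\dots,6$ the dimensions of $H_1([A_n,A_n])$ are thus
$1,4,10,20,35$ for $n=2$, and $3,16,54,144,329$ for $n=3$. The second homology
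starts in degree $6$. There
\[
\pi_{(3,3)}\otimes\pi_{(2,2,2)}=
\pi_{(4,1,1)}\oplus\pi_{(3,3)}\oplus\pi_{(2,2,1,1)}\oplus\pi_{(1^6)},
\]
which gives dimension $1$ for $n=2$ and $20$ for $n=3$.

These numbers can be checked against the tables of \cite{FS}. By those tables
the dimensions $d_\ell$ of $[A_n,A_n]$ in degrees $2,\dots,6$ are
$1,4,10,24,50$ and $3,16,57,192,599$. The Euler characteristics
$\prod(1-t^\ell)^{d_\ell}$ begin with
\[
1-t^2-4t^3-10t^4-20t^5-34t^6,\qquad
1-3t^2-16t^3-54t^4-144t^5-309t^6,
\]
as they should.
\end{example}

\begin{example}
Let $n\ge2$. By Theorem 2.2 and Lemma 4.2(ii), the inclusion
$\fsl_N(\C)\subset\fsl_N(A_n)$ is an isomorphism on homology in all degrees
below $N\lceil N/(n-1)\rceil$. In that degree the homology of $\fsl_N(A_n)$ is
infinite-dimensional.
\end{example}

\begin{example}
Consider the Lie algebra $A_n$ itself, with $n\ge2$. For each $j\ge1$,
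\[
\dim H_j(A_n)^\ell\sim\frac{n^\ell(\log\ell)^{j-1}}{(j-1)!\,\ell}
\qquad(\ell\to\infty).
\]
Indeed, by Theorem 4.1 the dimensions of $H_j(T)^\ell$ and
$(\Lambda^jT_\natural)^\ell$ differ by at most the total dimension of finitely
many spaces $(\Lambda^pT_\natural\otimes\Phi_{k,1})^\ell$ with $p<j$.

The Hilbert series of the cyclic words is $L=-\log(1-nt)$ plus a function
holomorphic for $|t|<n^{-1/2}$. So the series of $\Lambda^pT_\natural$ is a
polynomial in $L$ with leading term $L^p/p!$, whose coefficients are
holomorphic in that disc. The series of $\Phi_{k,1}$ converges for $|t|<1$ by
Lemma 4.2. For $p\ge1$ the coefficient of $t^\ell$ in $L^p$ is asymptotic to
$p\,n^\ell(\log\ell)^{p-1}/\ell$. Hence the terms with $p<j$ are negligible.
Since $H_j(A_n)=H_j(T)\oplus H_{j-1}(T)$, the formula follows.
\end{example}

\end{document}
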